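\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dH}{d_{\mathcal{H}}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}

\begin{document}

\title{The rate of convergence of mean curvature flows with surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mean curvature flow with surgery converges to level set flow as the surgery scale $r$ tends to zero, and for two-convex initial data the error is known to be $O(r)$. We prove that the error is $O(r^2)$, that this order is attained in the Huisken-Sinestrari flow for every initial hypersurface, and that away from the singular set the error is smaller than every power of $r$. The upper bounds hold in all dimensions, whenever the level set flow has cylindrical singularities, and for any surgery that leaves balls of radius $r$ intact.
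\end{abstract}

\maketitle

\section*{Introduction}

Huisken and Sinestrari~\cite{HS} continue the mean curvature flow of a two-convex hypersurface in $\reals^{n+1}$, $n\geq 3$, by cutting along necks whenever the mean curvature reaches a chosen value $h$. Lauer~\cite{L} and Head~\cite{He} proved that the result converges to the level set flow~\cite{CGG,ES} as $h\to\infty$. In this paper we determine how fast it converges.

Recall that a family of hypersurfaces moves by mean curvature flow if its normal velocity is the mean curvature vector. If the initial hypersurface bounds a domain $K$ and has positive mean curvature $H$, the level set flow is described by its arrival time $u:K\to[0,\infty)$, whose value at $x$ is the last time at which $x$ lies in the evolving domain. This function is $C^1$, and its critical points are the singularities~\cite{CM}. The flow with surgery has an arrival time $u_h$ defined in the same way.

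Flows with surgery have also been constructed for mean convex surfaces in $\reals^3$ by Brendle and Huisken~\cite{BH} and by Haslhofer and Kleiner~\cite{HK2}. Daniels-Holgate~\cite{DH} removed the convexity assumption for flows with only spherical and neck-pinch singularities, and proved convergence without a rate. A different approximation of mean convex flows, by small isotopies, is due to Sz\'ekelyhidi~\cite{Sz}. Head's proof of convergence is quantitative, and the best bound we know of for the distance to the level set flow is that of Haslhofer~\cite[Prop.~3.1]{Ha}. He traps the flow with surgery between the level set flow and its translate in time by $C/h$. (This is stated for surfaces, but the argument works in every dimension.)

Write $\widehat K$ and $K_h$ for the space-time tracks of the domains moving by level set flow and by the Huisken-Sinestrari flow, and $\dH$ for the Euclidean Hausdorff distance in $\reals^{n+2}$. We prove:

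\begin{thmA}
Let $K\subset\reals^{n+1}$, $n\geq3$, be a compact domain whose boundary is smooth and two-convex with $H>0$. Then for all large $h$
$$
\frac{1}{2nh^2}\leq \dH(K_h,\widehat K)\leq\sup_K\,(u-u_h)\leq\frac{C}{h^2},
$$
where $C$ is independent of $h$. Moreover, for every $p>0$ there is $C_p$, independent of $h$, such that on $K$
$$
0\leq u-u_h\leq \frac{C_p}{h^{2}\,(1+h|\nabla u|)^{p}}.
$$
\end{thmA}

Thus the error is exactly of the parabolic size of a single surgery, however many surgeries are performed, and at regular points the convergence is of infinite order. The upper bounds depend neither on convexity nor on the algorithm. Say that a surgery has scale $r$ if every ball of radius $r$ that lies on one side of the hypersurface before the surgery lies on that side after it.

\begin{thmB}
Let $K\subset\reals^{n+1}$, $n\geq2$, be a compact smooth domain whose level set flow has cylindrical singularities. Let $\cN$ be the space-time track of a flow with surgery at scale $r$ starting from $K$.

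1) If $r\leq r_0(K)$ then $\dH(\cN,\widehat K)\leq C_nr^2$, where $C_n$ depends only on $n$.

2) Let $Z$ be a compact subset of space-time containing no singular point of the level set flow $K_t$, and let $p>0$. If $r\leq r_0(K,Z,p)$, then every $(x,t)\in Z$ that lies in exactly one of $\cN$ and $\widehat K$ satisfies $d(x,\partial K_t)\leq r^p$.
\end{thmB}

The hypothesis holds for every mean convex domain, and the theorem applies to the flows of~\cite{HS,HK2,Ha,DH}. It is an a priori estimate and does not assert that a flow with surgery exists.

The barrier in~\cite{L} is the level set flow shifted in time. It has to start at distance $r$ from $\partial K$, which forces a shift of order $r$. However, the distance $r$ is needed only where the curvature is at least of order $1/r$, and there a shift of order $r^2$ suffices. We keep Lauer's argument in that region, and elsewhere use a shift that decreases like a small power of the curvature. This requires a supersolution of the linearized equation comparable to $H^a$. We obtain one by combining Huisken's evolution equation for $|A|^2/H^2$~\cite{Hu} with the sharp inscribed radius estimate~\cite{B,HK3}. For the decay we follow an error backwards in time. It grows geometrically with the number of steps taken, while the curvature can grow only subexponentially.

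We do not determine the best constant $C_n$, or the exact rate of decay at regular points.

\section{Weak flows and surgery}

In this section we fix the definitions and state the known results that we use. Throughout, $K\subset\reals^{n+1}$ is a compact smooth domain, $n\geq2$, and space-time is $\reals^{n+1}\times[0,\infty)$.

\begin{defn}[Level Set Flow, \cite{I}]
A family of closed sets with closed space-time track is a weak set flow if it stays disjoint from every compact smooth mean curvature flow from which it is disjoint at some time. The level set flow $K_t$ is the largest weak set flow with $K_0=K$. We denote its track by $\widehat K$, and the boundary of $\widehat K$ in space-time by $\cM$.
\end{defn}

\begin{defn}[Cylindrical Singularities]
A point of $\cM$ is regular if it has a space-time neighborhood in which the $K_t$ are smooth domains with boundaries moving by mean curvature flow. The other points form the compact singular set $\cS$. The flow has cylindrical singularities if $\cM$ is the support of a unit-regular integral Brakke flow which has, at each point of $\cS$, a multiplicity one tangent flow $S^k(\sqrt{-2kt})\times\reals^{n-k}$ with $1\leq k\leq n$.
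\end{defn}

By the work of White~\cite{W00,W03,W15} this is the case if $\partial K$ is mean convex. By an ancient noncollapsed flow we mean a smooth flow of domains, defined for $t\leq0$, with $H>0$ and with interior and exterior tangent balls of radius $\alpha/H$ at each boundary point, for some $\alpha>0$.

\begin{thm}\label{known}
Suppose that the level set flow of $K$ has cylindrical singularities.

1) Each point of $\cS$ has a neighborhood in which $\cM$ is the graph $\{t=u(x)\}$ of a continuous function. If $(x,u(x))$ is regular then $u$ is smooth near $x$ and $|\nabla u(x)|=1/|H|$.

2) Let $\epsilon>0$. Every regular point $X$ close enough to $\cS$ has $|H(X)|>1/\epsilon$. After $X$ is moved to the origin and the flow is parabolically rescaled by $|H(X)|$, the flow is smooth in $B_{1/\epsilon}(0)\times[-1/\epsilon,0]$ and $\epsilon$-close there, in $C^{\lfloor1/\epsilon\rfloor}$, to an ancient noncollapsed flow.

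3) Ancient noncollapsed flows have interior tangent balls of radius $1/H$. Those that pass through the space-time origin with $H=1$ form a compact set for smooth convergence on compact subsets of $\reals^{n+1}\times(-\infty,0]$.

4) The parabolic Hausdorff dimension of $\cS$ is at most $n-1$.
\end{thm}

Parts 1) and 2) are the mean convex neighborhood and canonical neighborhood theorems of Bamler and Lai~\cite[\S1.3]{BL}, proved earlier for necks in~\cite{CHH,CHHW}. The lower bound on $|H|$ follows from the rest of 2). Indeed, if $|H|$ stayed bounded along regular points tending to $X\in\cS$, the curvature would be bounded in backward parabolic neighborhoods of fixed size, and these would contain the arbitrarily thin cylinders that precede $X$. When $\partial K$ has $H>0$, the function $u$ is the arrival time and 2) is~\cite[Thm.~1.12]{HK1}, so Theorem~A does not rely on~\cite{BL}. Part 3) is~\cite[Cor.~1.5]{HK3} together with~\cite[Thm.~1.12]{HK1}, and 4) follows from~\cite{W97}. Near $\cS$ we orient the flow so that $H>0$.

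\begin{defn}[Surgery at Scale $r$]\label{surgery}
A flow with surgery at scale $r$ starting from $K$ consists of times $0=t_0<t_1<\dots<t_m$ and compact smooth domains $N_t$, not necessarily connected, such that:

1) $N_0=K$, and $N_t=\emptyset$ for $t>t_m$.

2) On each $[t_i,t_{i+1}]$ the boundaries move smoothly by mean curvature flow. At a surgery time $t=t_i$, $i\geq1$, there are thus two domains, $N_t^-$ before and $N_t^+$ after the surgery.

3) An open ball of radius $r$ that is contained in $N_{t_i}^-$ is contained in $N_{t_i}^+$, and one that is disjoint from $N_{t_i}^-$ is disjoint from $N_{t_i}^+$.
\end{defn}

\begin{notation}
We write $D_t$ for the closure of the complement of $N_t$, and put $N_t^\pm=N_t$, $D_t^\pm=D_t$ if $t$ is not a surgery time. The tracks $\cN$ and $\cD$ include both slices at each surgery time. They are closed and cover space-time. Condition 3) says that an open $r$-ball disjoint from $D_t^-$ is disjoint from $D_t^+$, and likewise with $N$ in place of $D$.
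\end{notation}

The next lemma is the form of~\cite[Lemma~2.2]{L} used in~\cite[\S3]{Ha}.

\begin{lem}\label{scale}
The Huisken-Sinestrari flow with parameter $h$ is a flow with surgery at scale $C/h$, with $C$ independent of $h$. The same holds for the flows of~\cite{HK2,DH} with $h=H_{\rm th}$, and for those of~\cite{Ha} with $h=H_{\rm neck}$.
\end{lem}

\begin{proof}
In these algorithms a point changes sides only if it lies in the middle portion of a solid tube bounded by an almost cylindrical neck, or is enclosed by a discarded component. The necks have radius $s\leq C'/h$ and extend more than $5s$ beyond the middle portion at both ends. The discarded components have $|H|\geq h/C'$.

Let $B$ be a ball of radius $r>2nC'/h$ that misses the hypersurface. If $B$ met the middle portion of a tube, it would contain a ball of radius $2s$ lying in the tube, which is impossible. If $B$ were enclosed by a discarded component, enlarging it until it touched would give a point of that component with $|H|\leq n/r$, which is also impossible.
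\end{proof}

\section{A barrier function}

In this section we assume that the level set flow of $K$ has cylindrical singularities, and construct the functions with which a flow with surgery will be compared. The letter $C_n$ denotes constants depending only on $n$, while $c$ and $C$ may depend on $K$. We write $\nabla$ for the spatial derivative in $\reals^{n+1}$, and $\nabla^M$, $\Delta_M$ for the intrinsic operators of a hypersurface. Where $\nabla G\neq0$ let
$$
\cQ G=\partial_tG-\tr(\Pi_G\nabla^2G),\qquad \Pi_G=I-\frac{\nabla G\otimes\nabla G}{|\nabla G|^2}.
$$
A level set of $G$ moves by mean curvature flow exactly when $\cQ G$ vanishes on it.

We first describe the flow by a single function. The idea of joining the arrival time to the distance function is that of Hershkovits and White~\cite{HW}.

\begin{lem}\label{F}
There are a Lipschitz function $F$ on space-time, with $\widehat K=\{F\geq0\}$ and $\cM=\{F=0\}$, and constants $c_0,\ell_0,C_*>0$ such that $\cU=\{|F|\leq c_0\}$ is compact and the following hold for $\ell=|\nabla F|$.

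a) Near $\cU$ the function $F$ is $C^1$, $\nabla F$ is Lipschitz, and $F$ is smooth where $\ell>0$. Also $\cS=\cM\cap\{\ell=0\}$.

b) Near each point of $\cU_0=\cU\cap\{\ell\leq\ell_0\}$ we have $t>0$ and $F=\pm(u(x)-t)$. On $\cU_0\cap\{\ell>0\}$ we have $\cQ F=0$ and $|\nabla^kF|\leq C_n\ell^{2-k}$ for $k=2,3,4$.

c) $|\cQ F|\leq C_*|F|$ on $\cU\cap\{\ell>0\}$.

d) If $(x,u(x))\in\cS$, there is no closed ball containing $x$ on which $u\geq u(x)$.

\noindent If $\partial K$ has $H>0$, one can take $F=u-t$ on $K\times[0,\infty)$, where $u$ is the arrival time.
\end{lem}

\begin{proof}
Let $u$ be one of the local functions of Theorem~\ref{known}, and let $S$ be the set of $x$ with $(x,u(x))\in\cS$. By part 2) of that theorem $\nabla u$ extends continuously by zero to $S$. By part 4), almost every translate of a segment misses $S$. So the fundamental theorem of calculus holds along almost every segment, and by continuity along every segment. Hence $u$ is $C^1$ with critical set $S$.

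Off $S$, the derivatives of $u$ are universal expressions in the normal, $1/H$, $A$ and the covariant derivatives of $A$. Parts 2) and 3) and scaling give $|\nabla^ku|\leq C_n|\nabla u|^{2-k}$ near $S$ for $k=2,3,4$. In particular $\nabla u$ is $C_n$-Lipschitz near $S$.

Suppose that d) fails. Then the functions $\lambda^{-2}(u(x+\lambda z)-u(x))$ are nonnegative on sets that exhaust an open half-space as $\lambda\to0$. But along a sequence $\lambda\to0$, every point of the track of a shrinking cylinder is a limit of points of their graphs. This track is the graph of $-|z'|^2/2k$, where $z'$ is the projection of $z$ to a $(k+1)$-plane, and this function is negative somewhere in the half-space. This proves d).

Regular points are dense in the graph of $u$, so $\widehat K$ lies on exactly one side of it. With the corresponding signs, the functions $\pm(u(x)-t)$ agree near $\cS$, since each is the signed distance to $\cM$ measured along the time axis. Near regular points the signed spatial distance to $\partial K_t$ is smooth. Join the two by a partition of unity that uses only the first near $\cS$. Where both are used their gradients point in the same direction along $\cM$, so $\nabla F\neq0$ on $\cM\setminus\cS$. Extend $F$ with the correct sign, and by $-1$ outside a compact set. If $\partial K$ has $H>0$ we may instead take $F=u-t$, after extending $u$ smoothly across $\partial K$ as a negative function equal to $-1$ far away.

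Now a) and b) hold if $c_0$, and then $\ell_0$, are small. On $\cU\cap\{\ell\geq\ell_0\}$ the function $\cQ F$ is smooth and vanishes where $F=0$, which gives c).
\end{proof}

The following consequence of Theorem~\ref{known} bounds the curvature at bounded distance in the past.

\begin{lem}\label{past}
There is $\epsilon_1>0$ such that for each $R$ there is $\delta\in(0,1)$ with the following property. Let $Y=(y,t)$ and $Y'=(y',t')$ lie in $\cU$, let $0<s=\ell(Y)\leq\delta$, and suppose that
$$
|y'-y|\leq Rs,\qquad 0\leq t-t'\leq Rs^2,\qquad |F(Y)|,|F(Y')|\leq\epsilon_1s^2.
$$
Then $\ell(Y')\geq\delta s$.
\end{lem}

\begin{proof}
If $s$ is small, both points lie in one region where $F=\pm(u-t)$. Put $z=y+\kappa_0\nabla u(y)$. If $\kappa_0=\kappa_0(n)$ is small then $s/2\leq|\nabla u(z)|\leq2s$ and $u(z)\geq u(y)+\frac34\kappa_0s^2$. With $\epsilon_1=\kappa_0/4$ we get
$$
u(y')\leq u(y)+2\epsilon_1s^2<u(z).
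$$
Also $|z-y'|\leq C(R)s$ and $u(z)-u(y')\leq C(R)s^2$. Apply parts 2) and 3) of Theorem~\ref{known} at $(z,u(z))$. If $s$ is small in terms of $R$, they show that $(y',u(y'))$ is regular with $H\leq C'(R)/s$.
\end{proof}

\begin{lem}\label{gradient}
There is $m=m(n)>0$ such that at all regular points close enough to $\cS$
$$
\frac{|\nabla^MH|^2}{H^2}\leq\frac{H^2}{2n}+2m\Big|\nabla^M\frac AH\Big|^2.
$$
\end{lem}

\begin{proof}
By part 2) of Theorem~\ref{known} it is enough to prove this on ancient noncollapsed flows, with $4n$ in place of $2n$. Suppose that no $m$ works. By part 3) there is then such a flow with a point at which $H=1$, $\nabla^M(A/H)=0$ and $\nabla^MH\neq0$. At this point
$$
\nabla^M_kA_{ij}=A_{ij}\nabla^M_kH,
$$
and the traced Codazzi equation gives $\nabla^M_jH=A_{ij}\nabla^M_iH$. So the unit vector $e$ in the direction of $\nabla^MH$ satisfies $A(e,e)=1$ and $\nabla^M_eA(e,e)=|\nabla^MH|$. Write the hypersurface as the graph of $f$ over its tangent plane, in the direction of the inward normal. Then
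$$
f(se)=\tfrac12s^2+\tfrac16|\nabla^MH|s^3+O(s^4).
$$
The interior tangent ball of radius $1$ gives $f(se)\leq\frac12s^2+O(s^4)$. Hence $\nabla^MH=0$, a contradiction.
\end{proof}

We decrease $\ell_0$ so that Lemma~\ref{gradient} holds at $(x,u(x))$ whenever $(x,t)\in\cU_0$ and $\ell(x,t)>0$. The linearization of $\cQ$ at $F$ is
$$
L\phi=\partial_t\phi-\tr(\Pi_F\nabla^2\phi)+\frac{2}{\ell^2}\nabla^2F(\nabla F,\Pi_F\nabla\phi).
$$
It is unchanged if $F$ is replaced by $-F$.

\begin{defn}
Let $b\geq1$. A positive smooth function $\phi$ is a $b$-barrier on a subset of $\cU\cap\{\ell>0\}$ if on that subset
$$
|\nabla^2F|\leq b,\qquad \ell|\nabla\phi|+\ell^2|\nabla^2\phi|\leq b\phi,\qquad (L-C_*)\phi\geq\frac{\phi}{b\ell^2}.
$$
\end{defn}

Note that a positive multiple of a $b$-barrier is a $b$-barrier.

\begin{lem}\label{Phi}
There are $a=a(n)\in(0,1]$, $b\geq1$ and a $b$-barrier $\Phi$ on $\cU\cap\{\ell>0\}$ with
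$$
b^{-1}\ell^{-a}\leq\Phi\leq b\ell^{-a}.
$$
There is $\ell_1\in(0,\ell_0)$ such that on $\{0<\ell\leq\ell_1\}$ all of this holds with a constant $b=b_n$ depending only on $n$.
\end{lem}

\begin{proof}
On $\cU_0\cap\{\ell>0\}$ we regard the curvature of the flow at $(x,u(x))$ as a function of $x$, so that $H=1/\ell$. For any function $f$ of $x$, the derivative along the flow satisfies $(\frac{d}{dt}-\Delta_M)f=-\tr(\Pi_F\nabla^2f)$. Moreover $\ell^{-2}\nabla^2F(\nabla F,\cdot)=\nabla\log\ell=-\nabla\log H$. Therefore
$$
Lf=\Big(\frac{d}{dt}-\Delta_M\Big)f-2\langle\nabla^M\log H,\nabla^Mf\rangle.
$$
The evolution equations for $H$ and $|A|^2/H^2$~\cite{Hu} become
$$
L\log H=|A|^2-\frac{|\nabla^MH|^2}{H^2},\qquad L\frac{|A|^2}{H^2}=-2\Big|\nabla^M\frac AH\Big|^2.
$$
Put $\psi=\log H-m|A|^2/H^2$. Lemma~\ref{gradient} and the inequality $|A|^2\geq H^2/n$ give $L\psi\geq H^2/2n$. Lemma~\ref{F}~b) gives
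$$
|\psi+\log\ell|+\ell|\nabla\psi|+\ell^2|\nabla^2\psi|\leq C_n.
$$
So for small $a=a(n)$
$$
Le^{a\psi}=ae^{a\psi}\big(L\psi-a|\nabla^M\psi|^2\big)\geq\frac{a}{4n\ell^2}\,e^{a\psi}.
$$

Let $\chi$ be a cutoff function equal to $1$ on $[0,\ell_0/2]$ and to $0$ on $[\ell_0,\infty)$, and set
$$
\Phi=\chi(\ell)e^{a\psi}+\Lambda e^{\Lambda t}.
$$
The function $(L-C_*)(\chi(\ell)e^{a\psi})$ is positive where $\ell$ is small, so it is bounded below. We can thus fix $\Lambda>C_*$ with $(L-C_*)\Phi\geq1$. Next choose $\ell_1\leq\ell_0/2$ so small that $\Lambda e^{\Lambda t}\leq e^{a\psi}$ and $C_*\leq a/(8n\ell^2)$ wherever $0<\ell\leq\ell_1$. There $e^{a\psi}\leq\Phi\leq2e^{a\psi}$ and $(L-C_*)\Phi\geq a\Phi/(16n\ell^2)$, so the assertions hold with a dimensional constant. On the compact set $\cU\cap\{\ell\geq\ell_1\}$ they hold with some constant $b$.
\end{proof}

\section{The rate of convergence}

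In this section we prove Theorems A and B. Let $\cN$ be a flow with surgery at scale $r$ starting from $K$, and let
$$
\cE=\big(\cD\cap\{F\geq0\}\big)\cup\big(\cN\cap\{F\leq0\}\big).
$$
This set contains every point that lies in exactly one of $\cN$ and $\widehat K$. Both theorems follow from:

\begin{thm}\label{main}
Suppose that the level set flow of $K$ has cylindrical singularities, and let $F$ be as in Lemma~\ref{F}. There is $r_0>0$ such that if $r\leq r_0$ then $\cE\subset\cU$, and on $\cE$
\begin{align}
|F|&\leq C_nr^2,\label{quad}\\
|F|&\leq C_pr^2(1+\ell/r)^{-p}\qquad\text{for every }p>0.\label{decay}
\end{align}
The constants $r_0$ and $C_p$ do not depend on $r$ or $\cN$.
\end{thm}

\begin{rem}
Definition~\ref{surgery} and the results of Section 2 are symmetric under replacing $(F,\cD)$ by $(-F,\cN)$. So it is enough to bound $F$ from above on $\cD$, as long as we allow both signs in Lemma~\ref{F}~b).
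\end{rem}

Each point of $D_t^-$, $t>0$, is the endpoint of a smooth path $y(t')\in D_{t'}$, $t'<t$. Hence a weak inequality between continuous functions that holds on $\cD$ before time $t$ also holds on $D_t^-$. We also use the maximum principle in the following form.

\smallskip
(MP) \emph{Let $Y=(y,t)$ with $t>0$ and $y\in D_t^-$. Let $G$ be smooth near $Y$, with $G(Y)\geq0$ and $\nabla G(Y)\neq0$. If $G\leq0$ at the points of $\cD$ near $Y$ with time less than $t$, then $G(Y)=0$ and $\cQ G(Y)\geq0$.}
\smallskip

Indeed, $G(\cdot,t)\leq0$ on $D_t^-$ near $y$. So $G(Y)=0$, the point $y$ lies on $\partial D_t^-$, and $\nabla G(Y)$ is normal to this hypersurface. The restriction of $G$ to the flow $\partial D_{t'}$, $t'\leq t$, has a local maximum at $Y$. There $0\leq(\frac d{dt}-\Delta_M)G=\cQ G$.

The next lemma shows that surgeries cannot cross a barrier at points where $\ell$ is much larger than $r$.

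\begin{lem}\label{contact}
There is $\epsilon=\epsilon(n,b)>0$ with the following property. Let $Y=(y,t)\in\cD$, and let $\phi$ be a $b$-barrier on $W=\overline B_{3r}(y)\times[t-\delta,t]$ for some $\delta\in(0,t)$. Suppose that
$$
r\leq\epsilon\,\ell(Y),\qquad\phi(Y)\leq\epsilon\,\ell(Y)^2,
$$
and that $F\leq\phi$ at the points of $\cD\cap W$ with time less than $t$. Then $F(Y)<\phi(Y)$.
\end{lem}

\begin{proof}
Put $G=F-\phi$ and $s=\ell(Y)$, and suppose that $G(Y)\geq0$. If $\epsilon$ is small, then on $\overline B_{3r}(y)$ at time $t$ we have $s/2\leq\ell\leq2s$ and $\phi\leq2\phi(Y)$. Consequently $|\nabla^2G|\leq2b$ there, and $|\nabla G(Y)|\geq s/2$.

Let $\overline B$ be the closed ball of radius $r$ centered at $y+r\nabla G(Y)/|\nabla G(Y)|$. For $z\in\overline B\setminus\{y\}$, Taylor's formula gives
$$
G(z,t)\geq G(Y)+\Big(\frac{s}{4r}-b\Big)|z-y|^2>0.
$$
Since $G(\cdot,t)\leq0$ on $D_t^-\cap B_{3r}(y)$, the set $\overline B\setminus\{y\}$ misses $D_t^-$. If also $y\notin D_t^-$, a small translate of $\overline B$ would miss $D_t^-$ and contain $y$ in its interior. Then $y\notin D_t^+$ by Definition~\ref{surgery}, contrary to $Y\in\cD$.

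So $y\in D_t^-$, and (MP) gives $F(Y)=\phi(Y)$ and $\cQ G(Y)\geq0$. On the other hand, expanding $\Pi_G$ about $\Pi_F$ and using Lemma~\ref{F}~c), we have at $Y$
\begin{align*}
\cQ G&\leq\cQ F-L\phi+C_n\Big(\frac{|\nabla^2F||\nabla\phi|^2}{s^2}+\frac{|\nabla\phi||\nabla^2\phi|}{s}\Big)\\
&\leq-\frac{\phi}{bs^2}+C_nb^3\frac{\phi^2}{s^4}.
\end{align*}
This is negative if $\epsilon$ is small, a contradiction.
\end{proof}

\begin{proof}[Proof of \eqref{quad}]
Let $\cD^r=\{(x,t):d(x,D_t^-)\leq r\}$. A ball of radius larger than $r$ is a union of $r$-balls, so $d(x,D_t^+)\leq r$ implies $d(x,D_t^-)\leq r$. Thus $\cD^r$ is closed and contains $\cD$.

For dimensional constants $\mu>8$ and $\lambda$, put
$$
R_1=\lambda r,\qquad R_2=\mu R_1,\qquad\tau=8rR_2,\qquad\sigma=2b_n\tau(2R_1)^a.
$$
We take $r_0$ so small that $2R_2<\ell_1$. By Lemma~\ref{Phi},
\begin{equation}\label{high}
\sigma\Phi\geq2\tau\quad\text{where }0<\ell\leq2R_1.
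\end{equation}
Fix $\mu$ with $2b_n^2(8/\mu)^a\leq1/2$. Then
\begin{equation}\label{low}
\sigma\Phi\leq\tau/2\quad\text{where }\ell\geq R_2/4.
\end{equation}
For $\ell\leq\ell_1$ this is the choice of $\mu$. For $\ell\geq\ell_1$ it holds if $r_0$ is small, since there $\sigma\Phi\leq C\tau r^a$.

Where $R_1\leq\ell\leq\ell_1$ we have $\sigma\Phi\leq4b_n^2\tau\leq(32b_n^2\mu/\lambda)\ell^2$. We can therefore fix $\lambda=\lambda(n)$ so large that the following holds at every point with $|F|\leq c_0/2$ and $R_1\leq\ell\leq\ell_1/2$:

\smallskip
$(*)$ \emph{$\ell$ changes by at most a factor $2$ within spatial distance $3r$, and the two smallness conditions of Lemma~\ref{contact} hold for $\phi=\sigma\Phi$.}
\smallskip

\noindent Here the lemma is used with the constant $b_n$. If $r_0$ is small, $(*)$ also holds where $|F|\leq c_0/2$ and $\ell\geq\ell_1/2$, with the constant $b$. Finally let $\tau(t)=(2-e^{-t})\tau$.

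\smallskip
{\bf Claim:} At all times the following hold.

(0) $F<c_0/2$ on $\cD^r$.

(I) $F<\tau(t)$ on $\cD^r\cap\cU\cap\{\ell\leq R_2\}$.

(II) $F<\sigma\Phi$ on $\cD\cap\cU\cap\{\ell\geq R_1\}$.
\smallskip

Together with \eqref{low} these give $F<2\tau=16\lambda\mu r^2$ on $\cD$, which is \eqref{quad}.

The points at which the claim fails form a compact set. There are none at $t=0$, since $F\leq0$ on $D_0$ and $\cU_0$ does not meet $\{t=0\}$. Suppose that $T>0$ is the first time of failure. Before $T$ we have $F<2\tau$ on $\cD$. So $F\leq2\tau$ on $D_T^-$, and $F\leq2\tau+Cr$ on $\cD^r$ at time $T$. Thus (0) holds at time $T$, and all points considered below lie in the interior of $\cU$.

Suppose that (I) fails at $X=(x,T)$. Choose $y\in D_T^-$ with $|x-y|\leq r$. If $\ell(X)\geq R_2/2$, then $R_2/4\leq\ell\leq2R_2$ on $\overline B_r(x)$. By (II) at earlier times and \eqref{low} we have $F(y,T)\leq\tau/2$. Hence $F(X)\leq\tau/2+2rR_2<\tau$, a contradiction.

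So $\ell(X)<R_2/2$, and $F=\pm(u-t)$ near $X$. Put
$$
G(z,t)=F(z+x-y,t)-\tau(t).
$$
By (I) at earlier times, $G<0$ at the points of $\cD$ near $(y,T)$ with $t<T$. Hence $G(\cdot,T)\leq0$ on $D_T^-$ near $y$, and $G(y,T)=0$. There are three cases.

1) If $\ell(X)>0$ then $\cQ G(y,T)=-\tau'(T)<0$, contrary to (MP).

2) If $\ell(X)=0$ and $F=u-t$, take a smooth path $y(t)\in D_t$ ending at $y$. Since $\nabla u(x)=0$,
$$
G(y(t),t)=(1+\tau'(T))(T-t)+o(T-t).
$$
This is positive for $t<T$ close to $T$, a contradiction.

3) If $\ell(X)=0$ and $F=t-u$, take a small closed ball in the smooth domain $D_T^-$ that contains $y$. The inequality $G(\cdot,T)\leq G(y,T)$ on this ball says that $u\geq u(x)$ on its translate by $x-y$. This contradicts Lemma~\ref{F}~d).

Thus (I) holds at time $T$, and (II) must fail at some $Y=(y,T)$. If $\ell(Y)\leq2R_1$, then (I) and \eqref{high} give $F(Y)<2\tau\leq\sigma\Phi(Y)$. If $\ell(Y)>2R_1$, then by $(*)$ and (II) at earlier times Lemma~\ref{contact} applies, and again $F(Y)<\sigma\Phi(Y)$. This contradiction proves the claim.
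\end{proof}

For $Y=(y,t)$ with $|F(Y)|\leq c_0/2$ and $\ell(Y)>0$, let
$$
P(Y)=\big\{(y',t'):|y'-y|\leq\kappa\ell(Y),\ \ 0\leq t-t'\leq\kappa^2\ell(Y)^2,\ \ t'\geq0\big\}.
$$
Since $F$ and $\ell$ are Lipschitz and $\ell$ is bounded on $\cU$, we can fix $\kappa\in(0,1)$ such that $P(Y)\subset\cU$ and $\ell(Y)/2\leq\ell\leq2\ell(Y)$ on $P(Y)$. The next lemma says that an error at $Y$ comes from a definitely larger error in $P(Y)$.

\begin{lem}\label{growth}
There are $\theta>0$ and $\lambda_1$, depending only on $K$, with the following property. If $r\leq r_0$, $Y\in\cD$, $F(Y)>0$ and $\ell(Y)\geq\lambda_1r$, then there is $Y'\in\cD\cap P(Y)$ with
$$
\frac F\Phi(Y')\geq(1+\theta)\frac F\Phi(Y).
$$
\end{lem}

\begin{proof}
Let $Y=(y,t)$ and $\rho=\kappa\ell(Y)$, and define on $P(Y)$
$$
\beta(y',t')=1+\frac{4\theta}{\rho^2}\big(|y'-y|^2+t-t'\big).
$$
Then $\ell|\nabla\beta|+\ell^2|\nabla^2\beta|+\ell^2|\partial_t\beta|\leq C\theta$, and so $|L(\Phi\beta)-\beta L\Phi|\leq C\theta\Phi/\ell^2$. Fix $\theta$ so small that $\Phi\beta$ is a $2b$-barrier on $P(Y)$.

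Let $\sigma'>0$ be the maximum of $F/(\Phi\beta)$ on $\cD\cap P(Y)$, attained at $Y'=(y',t')$. Since $F(Y')>0$ we have $t'>0$. The function $\phi=\sigma'\Phi\beta$ satisfies $F\leq\phi$ on $\cD\cap P(Y)$, and $\phi(Y')=F(Y')\leq C_nr^2$ by \eqref{quad}.

Take $\lambda_1$ so large that $3r\leq\rho/2$ and that the smallness conditions of Lemma~\ref{contact} hold at $Y'$ with the constant $2b$. If $|y'-y|^2+t-t'<\rho^2/4$, that lemma applies and gives $F(Y')<\phi(Y')$, which is false. Hence $\beta(Y')\geq1+\theta$, and
$$
\frac F\Phi(Y')=\sigma'\beta(Y')\geq(1+\theta)\sigma'\geq(1+\theta)\frac F\Phi(Y).\qedhere
$$
\end{proof}

\begin{proof}[Proof of \eqref{decay}]
Increase $\lambda_1$ so that the bound $C_nr^2$ in \eqref{quad} is at most $\epsilon_1(\lambda_1r/2)^2$, where $\epsilon_1$ is as in Lemma~\ref{past}. Let $Y_0\in\cD$ with $F(Y_0)>0$. By \eqref{quad} we may assume that $\ell(Y_0)\geq\lambda_1r$.

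Apply Lemma~\ref{growth} repeatedly to obtain points $Y_{j+1}\in\cD\cap P(Y_j)$, and write $Y_j=(y_j,T_j)$ and $s_j=\ell(Y_j)$. Since $F/\Phi$ is bounded above, the process stops at an index $J$ with $\lambda_1r/2\leq s_J<\lambda_1r$. As $s_J\leq s_0$, Lemma~\ref{Phi} gives $\Phi(Y_0)\leq b^2\Phi(Y_J)$. Therefore
\begin{equation}\label{chain}
F(Y_0)\leq(1+\theta)^{-J}\,\frac{\Phi(Y_0)}{\Phi(Y_J)}\,F(Y_J)\leq C(1+\theta)^{-J}r^2.
\end{equation}

It remains to show that $J$ is large. Define $\eta>0$ by $e^{p\eta}=1+\theta$, put $R=(1-e^{-\eta})^{-1}$, and let $\delta=\delta(R)$ be as in Lemma~\ref{past}. With $\bar s=\min\{s_0,\delta\}$ we claim that
\begin{equation}\label{slow}
s_J\geq\tfrac12\delta e^{-\eta J}\bar s.
\end{equation}
Let $k$ be the last index with $s_k\geq\bar s$. If $k=J$ then \eqref{slow} is clear. Otherwise $s_{k+1}\geq\bar s/2$, and we choose $i\in\{k+1,\dots,J\}$ to maximize $e^{\eta i}s_i$. Then $s_i<\delta$, and $s_j\leq e^{-\eta(j-i)}s_i$ for $j\geq i$. Summing the steps gives
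$$
|y_J-y_i|\leq Rs_i,\qquad0\leq T_i-T_J\leq Rs_i^2.
$$
Also $F(Y_i)$ and $F(Y_J)$ lie in $(0,\epsilon_1s_i^2]$, because $s_i\geq\lambda_1r/2$. Lemma~\ref{past} now gives
$$
s_J\geq\delta s_i\geq\delta e^{-\eta(i-k-1)}s_{k+1},
$$
and \eqref{slow} follows.

Since $\ell$ is bounded on $\cU$, we have $\bar s\geq c\delta s_0$. So \eqref{slow} yields $e^{-\eta J}\leq C_pr/s_0$. As $(1+\theta)^{-J}=e^{-p\eta J}$, substituting this in \eqref{chain} gives $F(Y_0)\leq C_pr^2(r/s_0)^p$. This completes the proof of Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $C_n$ be the constant in \eqref{quad} and let $X\in\cE$. For 1) it is enough to find a point $X'\notin\cE$ with $F(X')>0$ and $|X-X'|\leq3C_nr^2$, since such a point lies in both $\widehat K$ and $\cN$.

If $\ell(X)\leq\ell_0/2$ then $F=\pm(u-t)$ near $X$. Moving a distance $3C_nr^2$ along the time axis gives a point with $F\geq2C_nr^2$, and this is not in $\cE$ by \eqref{quad}. If $\ell(X)>\ell_0/2$ then \eqref{decay} gives $|F|\leq Cr^3$ on $\cE$ near $X$. Moving a distance $C_nr^2$ in the direction of $\nabla F$ gives a point with $F\geq cr^2$, and this is not in $\cE$ if $r$ is small.

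For 2), note that $\ell>0$ on the compact set $Z\cap\cM$. By \eqref{quad}, $\ell\geq c(Z)>0$ on $Z\cap\cE$ when $r$ is small. Then \eqref{decay} gives $|F|\leq C(Z,p)r^{p+2}$ on $Z\cap\cE$. So for small $r$ the function $F(\cdot,t)$ takes both signs in $B_{r^p}(x)$ whenever $(x,t)\in Z\cap\cE$, and this ball meets $\partial K_t$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{scale}, Theorem~\ref{main} applies to $\cN=K_h$ with $r=C/h$, and we take $F=u-t$. The domains of the Huisken-Sinestrari flow are nested and form a weak set flow~\cite{L}. Thus
$$
K_h=\{(x,t):x\in K,\ 0\leq t\leq u_h(x)\}\subset\widehat K.
$$
In particular $u_h\leq u$ and $\dH(K_h,\widehat K)\leq\sup(u-u_h)$. For $x\in K$ the point $(x,u_h(x))$ lies in $\cD$, and at this point $F=u(x)-u_h(x)$ and $\ell=|\nabla u(x)|$. The upper bounds now follow from \eqref{quad} and \eqref{decay}.

For the lower bound let $T$ be the last surgery time, at which everything that remains is discarded. The hypersurface $\partial N_T^-$ is two-convex and has $H\leq h$. Since $n\geq3$, each of its principal curvatures is at most $H$ in absolute value, so $|A|^2\leq nh^2$. By the inequality $\frac d{dt}|A|^2\leq\Delta_M|A|^2+2|A|^4$, its smooth mean curvature flow exists for time at least $1/(2nh^2)$. Since $N_T^-\subset K_T$, this flow stays in the level set flow. So $\widehat K$ contains a point with $t=T+1/(2nh^2)$, while $K_h\subset\{t\leq T\}$.
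\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} R.~Bamler and Y.~Lai, \emph{Classification of ancient cylindrical mean curvature flows and the Mean Convex Neighborhood Conjecture}, arXiv:2512.24524.

\bibitem{B} S.~Brendle, \emph{A sharp bound for the inscribed radius under mean curvature flow}, Invent. Math. \textbf{202} (2015).

\bibitem{BH} S.~Brendle and G.~Huisken, \emph{Mean curvature flow with surgery of mean convex surfaces in $\reals^3$}, Invent. Math. \textbf{203} (2016).

\bibitem{CGG} Y.-G.~Chen, Y.~Giga and S.~Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. \textbf{33} (1991).

\bibitem{CHH} K.~Choi, R.~Haslhofer and O.~Hershkovits, \emph{Ancient low-entropy flows, mean-convex neighborhoods, and uniqueness}, Acta Math. \textbf{228} (2022).

\bibitem{CHHW} K.~Choi, R.~Haslhofer, O.~Hershkovits and B.~White, \emph{Ancient asymptotically cylindrical flows and applications}, Invent. Math. \textbf{229} (2022).

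\bibitem{CM} T.~Colding and W.~Minicozzi, \emph{Differentiability of the arrival time}, Comm. Pure Appl. Math. \textbf{69} (2016).

\bibitem{DH} J.~Daniels-Holgate, \emph{Approximation of mean curvature flow with generic singularities by smooth flows with surgery}, Adv. Math. \textbf{410} (2022), 108715.

\bibitem{ES} L.~C.~Evans and J.~Spruck, \emph{Motion of level sets by mean curvature I}, J. Differential Geom. \textbf{33} (1991).

\bibitem{Ha} R.~Haslhofer, \emph{Flows with surgery revisited}, arXiv:2305.16267.

\bibitem{HK1} R.~Haslhofer and B.~Kleiner, \emph{Mean curvature flow of mean convex hypersurfaces}, Comm. Pure Appl. Math. \textbf{70} (2017); arXiv:1304.0926.

\bibitem{HK2} R.~Haslhofer and B.~Kleiner, \emph{Mean curvature flow with surgery}, Duke Math. J. \textbf{166} (2017), 1591--1626.

\bibitem{HK3} R.~Haslhofer and B.~Kleiner, \emph{On Brendle's estimate for the inscribed radius under mean curvature flow}, Int. Math. Res. Not. (2015); arXiv:1309.3231.

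\bibitem{He} J.~Head, \emph{On the mean curvature evolution of two-convex hypersurfaces}, J. Differential Geom. \textbf{94} (2013), 241--266.

\bibitem{HW} O.~Hershkovits and B.~White, \emph{Nonfattening of mean curvature flow at singularities of mean convex type}, Comm. Pure Appl. Math. \textbf{73} (2020).

\bibitem{Hu} G.~Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990).

\bibitem{HS} G.~Huisken and C.~Sinestrari, \emph{Mean curvature flow with surgeries of two-convex hypersurfaces}, Invent. Math. \textbf{175} (2009).

\bibitem{I} T.~Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. \textbf{108} (1994).

\bibitem{L} J.~Lauer, \emph{Convergence of mean curvature flows with surgery}, Comm. Anal. Geom. \textbf{21} (2013); arXiv:1002.3765.

\bibitem{Sz} G.~Sz\'ekelyhidi, \emph{Mean convex flows with surgery}, arXiv:2606.00964.

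\bibitem{W97} B.~White, \emph{Stratification of minimal surfaces, mean curvature flows, and harmonic maps}, J. Reine Angew. Math. \textbf{488} (1997).

\bibitem{W00} B.~White, \emph{The size of the singular set in mean curvature flow of mean-convex sets}, J. Amer. Math. Soc. \textbf{13} (2000).

\bibitem{W03} B.~White, \emph{The nature of singularities in mean curvature flow of mean-convex sets}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem{W15} B.~White, \emph{Subsequent singularities in mean-convex mean curvature flow}, Calc. Var. Partial Differential Equations \textbf{54} (2015).

\end{thebibliography}

\end{document}
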